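\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notion}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\title{Stable homotopy, NCCW complexes of arbitrary dimension, and Property (H)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the unital NCCW complexes $A$ such that any two homomorphisms from $A$ to an NCCW complex with the same KK-class are stably homotopic. They are exactly those whose cellular homology vanishes in all degrees $k\geq3$. If in addition $H_2(A)$ is torsion free, and in particular if $A$ is two-dimensional, the target may be any unital $\mathrm C^*$-algebra. We also prove that every unital NCCW complex, of any dimension, has Property (H).

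{\sl 2020 MR Subject Classification:} Primary 46L80; Secondary 46L35, 46L85, 19K35.
\end{abstract}

\section{Introduction}

\begin{definition}
Two homomorphisms $\psi_1,\psi_2:A\to B$ of $\mathrm C^*$-algebras are called \emph{stably homotopic} if, for some $r$ and some homomorphism $\eta:A\to M_r(B)$, the maps $\psi_1\oplus\eta$ and $\psi_2\oplus\eta$ are joined by a point-norm continuous path of homomorphisms $A\to M_{r+1}(B)$.
\end{definition}

Such homomorphisms have the same KK-class. An, Elliott, Liu and Zhang \cite{AELZ} proved the converse when $A$ and $B$ are unital one-dimensional NCCW complexes, and deduced that these algebras have Dadarlat's Property (H). How far does the converse extend, and what obstructs it when it fails? We study these questions for the following algebras.

\begin{definition}[\cite{ELP1}]
An \emph{NCCW complex} of dimension at most $n$ is an algebra $A=A_n$, where $A_0=F_0$ and
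$$A_k=\{(f,a)\in C(D^k,F_k)\oplus A_{k-1}: f|_{S^{k-1}}=\gamma_k(a)\}.$$
Here $D^k$ is the closed unit ball, the $F_k$ are finite dimensional $\mathrm C^*$-algebras (possibly zero), and the $\gamma_k:A_{k-1}\to C(S^{k-1},F_k)$ are unital homomorphisms. Thus all our NCCW complexes are unital. We put $A_{-1}=0$, $A_k=A$ for $k\geq n$, and $I_k=\ker(A_k\to A_{k-1})\cong C_0(\R^k,F_k)$.
\end{definition}

Write $\K^j(Q)=\KK(Q,C_0(\R^j))$ for K-homology, which has period two in $j$.

\begin{definition}
The \emph{cellular homology} $H_*(A)$ is the homology of the complex $C_k=\K^k(I_k)$, with differential
$$d:\ \K^k(I_k)\xrightarrow{\ \partial\ }\K^{k-1}(A_{k-1})\xrightarrow{\ \iota^*\ }\K^{k-1}(I_{k-1}),$$
where $\iota$ is the inclusion. The \emph{cellular cohomology} $H^*(A)$ is defined by the groups $C^k=\K_k(I_k)$ and the maps $\delta:\K_k(I_k)\to\K_k(A_k)\to\K_{k+1}(I_{k+1})$.
\end{definition}

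These complexes are free abelian, with one generator for each simple summand of $F_k$, and are dual to each other up to signs. For $A=C(X)$, with $X$ a finite CW complex, they give the integral homology and cohomology of $X$.

Two examples show what to expect. The first has an obstruction which survives stabilization.

\begin{example}\label{ex3}
Let $P\in M_2(C(S^2))$ be the Bott projection, and set
$$A=\{(f,a\oplus b)\in C(D^3,M_2)\oplus\C^2: f|_{S^2}=aP+b(1-P)\}.$$
Let $\chi_1,\chi_2:A\to\C$ be the characters given by $a$ and $b$. The Chern numbers of $P$ and $1-P$ are opposite and equal to $\pm1$. So $\partial:\K^3(I_3)\to\K^0(\C^2)$ has $[\chi_1]-[\chi_2]$ in its image, and $\chi_1,\chi_2$ have the same class in $\KK(A,\C)$.

Take $g=(f,1\oplus0)$ with $f(ts)=tP(s)+(1-t)/2$ for $t\in[0,1]$, $s\in S^2$. Since $\Tr f\equiv1$, the number $\Tr\phi(g)$ is an integer for every finite dimensional representation $\phi$. It is therefore an additive homotopy invariant. It equals $1$ for $\chi_1$ and $0$ for $\chi_2$, so these are not stably homotopic. Here $H_3(A)=\Z$.
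\end{example}

\begin{example}
Let $(u_1,v_1)$ and $(u_2,v_2)$ be pairs of commuting unitaries in a unital $\mathrm C^*$-algebra $B$. The associated homomorphisms $C(\mathbb T^2)\to B$ have the same KK-class exactly when $[u_1]=[u_2]$ and $[v_1]=[v_2]$ in $\K_1(B)$, and the two Bott classes in $\K_0(B)$ agree. The theorem below shows that in this case the pairs $(u_i\oplus1_r,v_i\oplus1_r)$ are joined, for some $r$, by a path of \emph{exactly} commuting pairs of unitaries.
\end{example}

Our main result says that homology in degrees at least three is the only obstruction among NCCW complexes.

\begin{theorem}\label{main}
Let $A$ be an NCCW complex of any dimension.
\begin{enumerate}
\item[(1)] The following are equivalent.
\begin{enumerate}
\item[(a)] For every NCCW complex $B$, any two homomorphisms $A\to B$ with the same KK-class are stably homotopic.
\item[(b)] $H_k(A)=0$ for all $k\geq3$.
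\end{enumerate}
\item[(2)] If (b) holds and $H_2(A)$ is torsion free, then the conclusion of (a) holds for \emph{every} unital $\mathrm C^*$-algebra $B$. This applies to every $A$ of dimension at most two.
\end{enumerate}
In both parts the added homomorphism can be taken to be a multiple of $\sigma\otimes1_B$, where $\sigma$ is a finite dimensional representation depending only on $A$.
\end{theorem}

By Example \ref{ex3}, the dimension bound in (2) is optimal even for $B=\C$. One case remains open: we do not know whether the hypothesis on $H_2(A)$ in (2) can be dropped. Property (H) needs no hypothesis at all.

\begin{theorem}\label{H}
Every NCCW complex has Property (H).
\end{theorem}

Theorem \ref{H} was proved for $C(X)$ by Dadarlat \cite{D1}, and in dimension one in \cite{AELZ}. The closest recent work on Theorem \ref{main} is that of Bunke \cite{Bu}. He identifies a stabilized, reduced group completion of the space of homomorphisms with E-theory when the source is nuclear, quasidiagonal and semiprojective. In view of this and of \cite{DE}, the one-dimensional case of (2) should be regarded as known. However, algebras such as $C(S^2)$ and $C(\mathbb T^2)$ are not semiprojective. For general nuclear quasidiagonal sources, the comparison theorems of \cite{Bu} concern a functor resolved along a shape system, rather than homotopies of homomorphisms.

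Our treatment of two-dimensional cells is inspired by the method of making holes in the spectrum of a normal element, as in \cite{FR,ELP2}. For higher cells we adapt the description of connective K-theory by spaces of homomorphisms, due to Segal \cite{S} and Dadarlat--N\'emethi \cite{DN}; see also \cite{T}. Condition (b) was suggested by Lawson's Bott cofiber sequence for representations of groups \cite{L}.

Section 2 fixes notation and constructs stable inverses of homomorphisms. Section 3 treats two-dimensional complexes with arbitrary targets. In Section 4 we compute the homotopy groups of the stable space of representations. Section 5 contains the proofs of Theorems \ref{main} and \ref{H}.

\section{Preliminaries}

\begin{notion}
Throughout, $A$ is an NCCW complex and $B$ is a unital $\mathrm C^*$-algebra. Homomorphisms and representations need not be unital. For homomorphisms from an algebra $Q$ to matrix algebras over $B$, write $\phi\sim\psi$ if they become homotopic after padding with zeros. Unitarily equivalent homomorphisms are related in this way. The classes form an abelian monoid under $\oplus$, whose Grothendieck group we denote by $G(Q,B)$. Composition is biadditive on these groups, and the natural map
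$$\kappa:G(Q,B)\to\KK(Q,B)$$
respects it.

A finite dimensional representation $\eta$ of $A$ is identified with the \emph{scalar} homomorphism $\eta\otimes1_B$. Fix $\sigma:A\to F_0\to M_d$, the direct sum of a faithful representation of $F_0$ and the one-dimensional zero representation. We use the same $\sigma$ for all the $A_k$.
\end{notion}

\begin{notion}\label{lift}
When $B$ is an NCCW complex, we write $B_k,F_k',I_k',\gamma_k'$ for its data. With $Y=\Hom(Q,M_n(F_k'))$, the space $\Hom(Q,M_n(B_k))$ is the pullback of
\begin{equation}\label{pull}
\Map(D^k,Y)\longrightarrow\Map(S^{k-1},Y)\longleftarrow\Hom(Q,M_n(B_{k-1})).
\end{equation}
The left arrow is a Serre fibration. Hence so is each map $\Hom(Q,M_n(B))\to\Hom(Q,M_n(B_k))$, and homotopies can be lifted from $B_k$ to $B$.
\end{notion}

\begin{lemma}\label{inverse}
For every $\phi:A\to M_n(B)$ there are a homomorphism $\chi:A\to M_m(B)$ and an integer $N$ with $\phi\oplus\chi\sim N\sigma$.
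\end{lemma}

\begin{proof}
An irreducible representation of $A$ either factors through $F_0$ or is an evaluation at a point of an open cell. Move such points to the boundary, starting with the top dimension. This shows that every finite dimensional representation is homotopic to a direct summand of a multiple of $\sigma$. The lemma follows for finite dimensional $B$.

Next let $B=B_k$ be an NCCW complex, and argue by induction on $k$. Let $\phi'$ be the image of $\phi$ over $B_{k-1}$, and choose $\chi'$ with $\phi'\oplus\chi'\sim N\sigma$. Put $\gamma=\gamma_k'$. The family $\gamma\phi'$ on $S^{k-1}$ extends over $D^k$, so it is homotopic to a constant family $\nu:A\to M_n(F_k')$. Choose $\nu'$ with $\nu\oplus\nu'\sim N'\sigma$. Then
$$\gamma\circ(\chi'\oplus N'\sigma)\sim\gamma\chi'\oplus\gamma\phi'\oplus\nu'\sim N\sigma\oplus\nu',$$
which is constant. So, after padding, $\chi'\oplus N'\sigma$ lifts to a homomorphism $\chi$ over $B$. By \ref{lift}, $\phi\oplus\chi\sim\theta$, where the image of $\theta$ over $B_{k-1}$ is the scalar homomorphism $\eta=(N+N')\sigma\oplus0$.

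Thus $\theta$ is given by a map from $D^k$ to a space of homomorphisms, equal to $\eta$ on the boundary. Let $\bar\theta$ be its reflection, and let $*$ denote concatenation of such maps. Relative to the boundary,
$$\theta\oplus\bar\theta\simeq(\theta\oplus\eta)*(\eta\oplus\bar\theta)\simeq(\theta\oplus\eta)*(\bar\theta\oplus\eta)\simeq\eta\oplus\eta.$$
The middle step uses scalar $2\times2$ rotations, which commute with $\eta\oplus\eta$. Hence $\chi\oplus\bar\theta$ is the required complement of $\phi$.

Finally, let $B$ be arbitrary. The previous case gives $\rho$ with $\id_A\oplus\rho\sim N\sigma$. Composing with $\phi$ gives $\phi\oplus\phi\rho\sim N\sigma\otimes p$, where $p=\phi(1)$. Adding $N\sigma\otimes(1_n-p)$ completes the proof.
\end{proof}

It follows that every element of $G(A,B)$ has the form $[\phi]-N[\sigma]$. Moreover, $[\psi_1]=[\psi_2]$ if and only if $\psi_1\oplus N\sigma$ and $\psi_2\oplus N\sigma$ are homotopic for some $N$; the zero summand of $\sigma$ absorbs any padding. So Theorem \ref{main} is a statement about the injectivity of $\kappa$.

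\begin{notion}\label{space}
Let $Q$ be one of the $A_k$, or one of the $I_k$ with $k\geq1$, on which $\sigma$ is zero. Set
$$T(Q,B)=\bigcup_n\Hom(Q,M_{nd}(B)),\qquad T(Q)=T(Q,\C).$$
The inclusions are $\phi\mapsto\phi\oplus\sigma$, the topology is the direct limit topology, and the base point is $n\sigma$. We only consider maps from compact spaces to these spaces, and these land in a finite stage. In particular, \eqref{pull} remains valid for $T$. For finite dimensional $F$, the space $T(Q,F)$ is a product of copies of $T(Q)$.

By Lemma \ref{inverse}, $\phi\mapsto[\phi]-n[\sigma]$ identifies $\pi_0T(A_k,B)$ with $G(A_k,B)$. A based map $S^j\to T(Q,B)$ is a homomorphism $\phi:Q\to M_{nd}(C(S^j,B))$. The class $\KK(\phi)-\KK(n\sigma)$ defines a group homomorphism
$$\kappa:\pi_jT(Q,B)\to\KK(Q,C_0(\R^j,B)).$$

If $B$ is an NCCW complex, the fibration $T(A,B_k)\to T(A,B_{k-1})$ has fibre $\Omega^kT(A,F_k')$. This gives a long exact sequence containing the terms
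\begin{equation}\label{target}
\pi_{j+1}T(A,B_{k-1})\xrightarrow{\partial}\pi_{j+k}T(A,F_k')\to\pi_jT(A,B_k)\to\pi_jT(A,B_{k-1}).
\end{equation}
Up to signs, $\kappa$ maps it to the $\KK(A,-)$ sequence of $0\to I_k'\to B_k\to B_{k-1}\to0$. Indeed, both boundary maps consist of applying $\gamma_k'$ and passing to the reduced part over $S^{k-1}$.
\end{notion}

We shall use the following three known results.

\begin{theorem}[\cite{S,DN}]\label{segal}
Let $k\geq1$, let $F$ be finite dimensional, and put $I=C_0(\R^k,F)$. The group $\pi_j\big(\bigcup_n\Hom(I,M_n)\big)$ is zero for $j<k$, and $\kappa$ maps it isomorphically onto $\K^j(I)$ for $j\geq k-1$.
\end{theorem}

\begin{theorem}[\cite{DE}]\label{DE}
Let $Q$ be separable, nuclear and residually finite dimensional, and let $\psi_1,\psi_2:Q\to M_n(B)$ have the same KK-class. Given a finite set $\mathcal F\subset Q$ and $\varepsilon>0$, there are a representation $\eta:Q\to M_r$ and a unitary $u\in M_{n+r}(B)$ with
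$$\|u(\psi_1\oplus\eta)(a)u^*-(\psi_2\oplus\eta)(a)\|<\varepsilon,\qquad a\in\mathcal F.$$
\end{theorem}

To obtain this form of the stable uniqueness theorem, let $\eta_\infty$ be the direct sum of a separating sequence of finite dimensional representations and the zero representation, each repeated infinitely often. It is absorbing by \cite{K}. By \cite{DE}, $\psi_1\oplus\eta_\infty$ and $\psi_2\oplus\eta_\infty$ are approximately conjugate by unitaries in $1+B\otimes\mathcal K$. Now compress to a large finite sum of blocks, as in \cite[Section 2]{D2}. NCCW complexes are subhomogeneous, so the theorem applies to them.

\begin{theorem}[\cite{ELP1}, {\cite[Corollary 4.3]{B}}]\label{close}
If $A$ has dimension at most one, then $A$ is finitely generated and semiprojective. Consequently there are a finite set $\mathcal F\subset A$ and $\varepsilon>0$ such that any two homomorphisms from $A$ to a $\mathrm C^*$-algebra which agree within $\varepsilon$ on $\mathcal F$ are homotopic.
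\end{theorem}

\section{Perturbation of two-dimensional cells}

We start with a standard fact about Fredholm operators on Hilbert modules. The point to note is that only a finitely generated module is added.

\begin{lemma}\label{index}
Let $E$ be a Hilbert $B$-module, and let $y\in\mathcal L(E)$ be a normal contraction with $1-y^*y$ compact and with index zero in $\K_0(B)$. Then, for some $N$, the operator $y\oplus0$ on $E\oplus B^N$ has a unitary compact perturbation.
\end{lemma}

\begin{proof}
Approximate the positive compact operator $1-yy^*$ by $tt^*$, with $t:B^N\to E$, so that $yy^*+tt^*$ is invertible. Then $R=(y,t):E\oplus B^N\to E$ is onto. The projection $1-R^*(RR^*)^{-1}R$ onto its kernel $P$ is compact. So $P$ is finitely generated projective, and the index of $y$ is $[P]-[B^N]$. After adding zero columns to $t$, we may assume $P\cong B^N$. Together, $R$ and the projection onto $P$ form an invertible operator on $E\oplus B^N$, congruent to $y\oplus0$ modulo compact operators. Take the unitary in its polar decomposition.
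\end{proof}

Let $\mathbb D\subset\C$ be the open unit disc. Suppose that $A$ is obtained from an NCCW complex $A'$ by attaching one two-dimensional cell:
\begin{equation}\label{onecell}
A=\{(f,a)\in C(\overline{\mathbb D},M_h)\oplus A':f|_{\mathbb T}=\gamma(a)\}.
\end{equation}
Put $I=C_0(\mathbb D,M_h)$ and $\ev_0(f,a)=f(0)$.

\begin{lemma}\label{hole}
Let $\psi:A\to M_n(B)$ be a homomorphism with $\KK(\psi|_I)=0$. Then, for some $N$, $\psi\oplus N\ev_0$ is homotopic to a homomorphism vanishing on $I$.
\end{lemma}

\begin{proof}
Regard $M_n(B)$ as $\mathcal K(B^n)$. Put $\alpha(g)=\psi(g\otimes e_{11})$ for $g\in C_0(\mathbb D)$, and let $E=\overline{\alpha(C_0(\mathbb D))B^n}$. Then $\overline{\psi(I)B^n}\cong E\otimes\C^h$. We identify $\mathcal K(E\otimes\C^h)$ with the hereditary subalgebra of $M_n(B)$ generated by $\psi(I)$.

The coordinate function acts on $E$ as a normal contraction $z$, with $1-z^*z$ compact. For $c\in\mathcal K(E\otimes\C^h)$ we have
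$$\psi(f,a)c=f(z)c,\qquad c\,\psi(f,a)=cf(z).$$
Also $\psi(f,0)=f(z)$ for $f\in I$.

Let $z'\in z+\mathcal K(E)$ be another normal contraction. Then $f(z')-f(z)$ is compact, and the formulas above show that
$$\psi_{z'}(f,a)=\psi(f,a)+\big(f(z')-f(z)\big)$$
defines a homomorphism $A\to M_n(B)$. It depends continuously on $z'$, and it vanishes on $I$ if $z'$ is unitary. So it suffices to join $z$ to a unitary through normal contractions in $z+\mathcal K(E)$.

Set $E_0=\overline{\alpha(C_0(\frac12\mathbb D))B^n}$ and $y=r(z)$, where $r(x)=x/\max(|x|,\frac12)$. Then $y$ and $y^*$ preserve $E_0$, and $1-y^*y\in\mathcal K(E_0)$. By naturality of the index map, the index of $y|_{E_0}$ is the image under $\alpha_*$ of a generator of $\K_0(C_0(\frac12\mathbb D))\cong\K_0(C_0(\mathbb D))$. It is therefore zero.

Adding $N\ev_0$ to $\psi$ replaces $E,E_0,z$ by $E\oplus B^N$, $E_0\oplus B^N$, $z\oplus0$. By Lemma \ref{index}, we may thus assume that $y|_{E_0}+c$ is unitary for some $c\in\mathcal K(E_0)\subset\mathcal K(E)$. The operator $w=y+c$ is then unitary on $E$, because $w^*w-1$ and $ww^*-1$ belong to $\mathcal K(E_0)$ and vanish on $E_0$.

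Put $b=\max(2|z|-1,0)$. Then $bc=cb=0$, so $b$ commutes with $w$, and $wb=yb$. Consider the two paths
$$(1-t)z+t\,yb\qquad\text{and}\qquad w\big((1-t)b+t\big),\qquad t\in[0,1].$$
The first consists of continuous functions of $z$. The second consists of products of a unitary and a positive contraction commuting with it. So both consist of normal contractions. They lie in $z+\mathcal K(E)$, since $b\equiv1$ and $w\equiv y\equiv z$ modulo compact operators. Together they join $z$ to $w$.
\end{proof}

\begin{theorem}\label{two}
If $A$ has dimension at most two, then $\kappa:G(A,B)\to\KK(A,B)$ is injective for every unital $B$.
\end{theorem}

\begin{proof}
In dimension at most one, this follows at once from Theorems \ref{DE} and \ref{close}. We now induct on the number of simple summands of $F_2$. Write $A$ as in \eqref{onecell}, with quotient map $q:A\to A'$, and assume the result for $A'$.

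Let $\xi=[\psi]-N[\sigma]$ satisfy $\kappa(\xi)=0$. Since $\sigma|_I=0$, we have $\KK(\psi|_I)=0$. The representation $\ev_0$ is homotopic to an evaluation at a boundary point, which factors through $A'$. So Lemma \ref{hole} gives $\xi=q^*\xi'$ for some $\xi'\in G(A',B)$.

The class $\kappa(\xi')$ lies in the kernel of $q^*$, and hence in the image of the boundary map $\KK^1(I,B)\to\KK(A',B)$. By naturality, this boundary map is $\gamma^*\partial_0$, where $\partial_0$ belongs to the extension
$$0\to I\to C(\overline{\mathbb D},M_h)\to C(\mathbb T,M_h)\to0.$$
The image of $\partial_0$ is the summand $\K_1(B)$ of $\KK(C(\mathbb T,M_h),B)=\K_0(B)\oplus\K_1(B)$. It consists of the classes $\KK(\zeta_u)-\KK(\zeta_1)$, where $u$ is a unitary matrix over $B$, $1$ is the identity of the same size, and $\zeta_u(f)=f(u)$.

By the induction hypothesis, $\xi'=[\zeta_u\gamma]-[\zeta_1\gamma]$ for some $u$. Finally, the path $(f,a)\mapsto f(tu)$, $0\leq t\leq1$, joins $\zeta_u\gamma q$ to a multiple of $\ev_0$ which does not depend on $u$. Therefore $\xi=0$.
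\end{proof}

\section{Representation spaces and cellular homology}

We recall the Dold--Thom criteria \cite[Lemma 4K.3]{Ha}. A map $p:Y\to X$ is a quasifibration in each of the following cases.
\begin{enumerate}
\item[(i)] It is one over two open sets covering $X$ and over their intersection.
\item[(ii)] It is one over each member of an increasing sequence of subspaces which absorbs all compact sets.
\item[(iii)] It is one over $X'\subset X$, and there is a deformation of $X$ into $X'$, preserving $X'$, covered by a deformation of $Y$ whose final map is a weak equivalence on every fibre.
\end{enumerate}

\begin{lemma}\label{quasi}
For $k\geq1$, the restriction map $p:T(A_k)\to T(I_k)$ is a quasifibration, with fibre $T(A_{k-1})$ over $0$.
\end{lemma}

\begin{proof}
For a finite dimensional Hilbert space $V$, put
$$T_V=\bigcup_m\Hom(A_{k-1},\mathcal L(V\oplus\C^{md})),$$
the inclusions again being addition of $\sigma$. We claim that, for every representation $\nu$ of $A_{k-1}$ on a finite dimensional space $W$, addition of $\nu$ is a weak equivalence $T_V\to T_{W\oplus V}$.

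Suppose first that $\nu=\sigma$, and fix a base point. After enlarging $V$, it has the form $\chi_0\oplus\sigma\oplus\sigma\oplus\cdots$, with $\chi_0$ acting on $V$. Identify $T_{W\oplus V}$ with $T_V$ by placing $W$ immediately after $V$. On the $m$th stage, our map then differs from the inclusion into the next stage by a permutation of the $m+1$ blocks. This permutation is joined to the identity in $1_V\oplus(U(m+1)\otimes1_d)$, a group which fixes the base point. So the map induces the identity on components and on homotopy groups.

For general $\nu$, choose $\nu'$ such that $\nu\oplus\nu'$ is homotopic to a multiple of $\sigma$. In the sequence of maps given by adding $\nu,\nu',\nu$, both consecutive composites are weak equivalences. Hence so is each map, proving the claim.

Let $\alpha\in T(I_k)$ have essential subspace $V_\alpha\subset\C^{nd}$, and let $\bar\alpha$ be its canonical extension to $A_k$ on $V_\alpha$. The points of $p^{-1}(\alpha)$ are the sums $\bar\alpha\oplus\chi$ with $\chi\in T_{\C^{nd}\ominus V_\alpha}$. Put $X_r=\{\alpha:\dim V_\alpha\leq r\}$, a closed set. On $X_r\setminus X_{r-1}$, both $V_\alpha$ and $\bar\alpha$ vary continuously in each finite stage. A homotopy of compact families of projections is implemented by unitaries, which can be used to transport $\chi$. Thus $p$ is a Serre fibration over every subset of $X_r\setminus X_{r-1}$.

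We show by induction that $p$ is a quasifibration over $X_r$; the space $X_0$ is a point. Let $g(x)=\min(1,2-2|x|)1_{F_k}\in I_k$, and let
$$U_r=\{\alpha\in X_r:\Tr\alpha(g)<r\}.$$
This is an open neighbourhood of $X_{r-1}$ in $X_r$. Its complement consists of the $\alpha$ of rank $r$ with spectrum in $\{|x|\leq\frac12\}$. Define endomorphisms of $A_k$ by
$$\Theta_t(f,a)=(f\circ h_t,a),\qquad h_t(x)=\frac{(1+t)x}{\max(1,(1+t)|x|)}.$$
Precomposition with $\Theta_t$ deforms $U_r$ into $X_{r-1}$, preserves $X_{r-1}$, and is covered by the same operation on $T(A_k)$. We have $\bar\alpha\Theta_1=\overline{\alpha\Theta_1}\oplus\nu$, where $\nu$ factors through $A_{k-1}$. So the final map on the fibre over $\alpha$ is addition of $\nu$, a weak equivalence by the claim.

By (iii), $p$ is a quasifibration over $U_r$. Applying (i) to $U_r$ and $X_r\setminus X_{r-1}$ completes the induction, and (ii) completes the proof.
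\end{proof}

\begin{lemma}\label{compress}
Let $B$ be an NCCW complex and $k\geq1$. If $\phi\in T(A_k,B)$ satisfies $\phi|_{I_k}\sim0$, then its class in $G(A_k,B)$ comes from $G(A_{k-1},B)$.
\end{lemma}

\begin{proof}
Let $Z(B)$ be the homotopy fibre of $T(A_k,B)\to T(I_k,B)$ over $0$. By Lemma \ref{quasi}, the natural map $T(A_{k-1},B)\to Z(B)$ is a weak equivalence for finite dimensional $B$. Both sides take the attachment of cells to $B$ to a pullback of the form \eqref{pull}. Since this is a pullback along a fibration, induction shows that the map is a weak equivalence for every NCCW complex $B$. The lemma is its surjectivity on $\pi_0$.
\end{proof}

The homotopy groups of $T(A)$ can now be expressed in terms of K-homology.

\begin{proposition}\label{groups}
For every $j\geq0$, both maps
$$\pi_jT(A)\longleftarrow\pi_jT(A_{j+1})\xrightarrow{\ \kappa\ }\K^j(A_{j+1})$$
are isomorphisms. Thus $\kappa:\pi_jT(A)\to\K^j(A)$ is identified with the natural map $e_j:\K^j(A_{j+1})\to\K^j(A)$.
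\end{proposition}

\begin{proof}
Lemma \ref{quasi} gives a long exact sequence
$$\cdots\to\pi_{j+1}T(I_k)\to\pi_jT(A_{k-1})\to\pi_jT(A_k)\to\pi_jT(I_k)\to\cdots.$$
If $k\geq j+2$, the outer terms vanish by Theorem \ref{segal}. This proves the first assertion.

Up to signs, $\kappa$ maps this sequence to the K-homology sequence of $0\to I_k\to A_k\to A_{k-1}\to0$. For the boundary maps, note that an element of $\pi_{j+1}(T(A_k),T(A_{k-1}))$ is represented by a morphism from this extension to matrices over
$$0\to C_0(\R^{j+1})\to C(D^{j+1})\to C(S^j)\to0,$$
and use naturality of the class of an extension.

We claim that $\kappa:\pi_jT(A_k)\to\K^j(A_k)$ is bijective whenever $j\geq k-1$. For $k=0$, this is the description of the K-theory of spheres by vector bundles. The inductive step follows from Theorem \ref{segal} and the five lemma. (In the step with $j=0$, one has $k=1$ and $\pi_0T(I_1)=\K^0(I_1)=0$.) Taking $k=j+1$ proves the second assertion.
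\end{proof}

\begin{lemma}\label{chase}
The groups $H_k(A)$ vanish for all $k\geq3$ if and only if
\begin{equation}\tag{$*$}
e_j\text{ is injective for all }j\geq0\text{ and surjective for all }j\geq1.
\end{equation}
\end{lemma}

\begin{proof}
We use the exact sequences
$$\K^j(A_{n-1})\to\K^j(A_n)\xrightarrow{\iota^*}\K^j(I_n)\xrightarrow{\partial}\K^{j-1}(A_{n-1})\to\K^{j-1}(A_n).$$
Here $\K^j(I_n)$ is $C_n$ if $j\equiv n\pmod2$, and is zero otherwise.

Assume that $H_k(A)=0$ for $k\geq3$. Suppose that $0\neq y\in\ker e_j$, and let $n\geq j+2$ be minimal such that $y$ vanishes in $\K^j(A_n)$. Its image in $\K^j(A_{n-1})$ is then $\partial z\neq0$, with $z\in\K^{j+1}(I_n)$. Parity forces $n\geq j+3$. So $\partial z$ comes from $A_{n-2}$, and $z$ is a cycle. Hence $z=\iota^*\partial w$ for some $w$, which gives $\partial z=0$, a contradiction.

For surjectivity, let $j\geq1$, $n\geq j+2$ and $x\in\K^j(A_n)$. Then $\iota^*x$ is zero or a cycle of degree $n\geq3$, so $\iota^*x=\iota^*\partial w$ for some $w$. The element $x-\partial w$ comes from $A_{n-1}$ and has the same image in $\K^j(A)$ as $x$. Descending induction on $n$ shows that $e_j$ is onto.

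Conversely, assume $(*)$, and let $z\in C_m$ be a cycle with $m\geq3$. Then $\partial z$ comes from an element of $\K^{m-3}(A_{m-2})$ which vanishes over $A_m$. Injectivity of $e_{m-3}$ gives $\partial z=0$, so $z=\iota^*x$ with $x\in\K^m(A_m)$. Since $e_{m-2}$ is onto, we can subtract from $x$ an element coming from $A_{m-1}$ so that $x$ vanishes in $\K^m(A)$. By injectivity of $e_m$, it then vanishes in $\K^m(A_{m+1})$. Hence $x=\partial w$ with $w\in C_{m+1}$, and $z=dw$.
\end{proof}

\section{Stable homotopy}

We first treat targets which are NCCW complexes.

\begin{lemma}\label{suff}
If $(*)$ holds, then $\kappa:G(A,B)\to\KK(A,B)$ is injective for every NCCW complex $B$.
\end{lemma}

\begin{proof}
We show that $\kappa:\pi_jT(A,B_k)\to\KK(A,C_0(\R^j,B_k))$ is injective for $j=0$ and bijective for $j\geq1$. For finite dimensional targets, this is $(*)$ together with Proposition \ref{groups}. For $k\geq1$ and $j\geq1$, apply the five lemma to \eqref{target} and use induction on $k$.

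For $j=0$, let $\xi\in G(A,B_k)$ have zero KK-class. Its image in $G(A,B_{k-1})$ is zero, so $\xi$ comes from some $\zeta\in\pi_kT(A,F_k')$. The class $\kappa(\zeta)$ is the boundary of an element of $\KK(A,C_0(\R,B_{k-1}))$. By induction, that element comes from $\pi_1T(A,B_{k-1})$. As $\kappa$ is injective on $\pi_kT(A,F_k')$, the element $\zeta$ is itself a boundary. Hence $\xi=0$.
\end{proof}

The converse uses a target modelled on Example \ref{ex3}.

\begin{lemma}\label{nec}
If $\kappa:G(A,B)\to\KK(A,B)$ is injective for every NCCW complex $B$, then $(*)$ holds.
\end{lemma}

\begin{proof}
By Proposition \ref{groups}, we must examine $\kappa:\pi_jT(A)\to\K^j(A)$. Taking $B=C(S^j)$ shows that an element of its kernel is freely null-homotopic, and hence trivial.

Now let $j\geq1$ and $x\in\K^j(A)$. Choose $k\geq\max(j+2,\dim A)$ with $k\equiv j\pmod2$. There is a homomorphism
$$C_0(\R^{j-1})\to M_r(C(S^{k-1}))$$
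whose reduced class generates $\KK(C_0(\R^{j-1}),C_0(\R^{k-1}))\cong\Z$. For $j\geq2$ this is given by Theorem \ref{segal}, and for $j=1$ by a Bott projection. Extend it to a unital homomorphism $\gamma$ on $B'=C(S^{j-1})$, and form the NCCW complex
$$B=\{(f,b)\in C(D^k,M_r)\oplus B':f|_{S^{k-1}}=\gamma(b)\}.$$
We have $\KK(A,C_0(\R,B'))=\K^j(A)\oplus\K^1(A)$, where the second summand comes from the unit of $B'$. The boundary map $\partial$ from this group to $\K^k(A)$ is an isomorphism on the first summand and zero on the second.

Since $A_{k+1}=A$, Proposition \ref{groups} gives $\xi\in\pi_kT(A,M_r)$ with $\kappa(\xi)=\partial(x,0)$. The image of $\xi$ in $G(A,B)$ has zero KK-class, so it is zero by hypothesis. By \eqref{target}, $\xi$ is the boundary of some $\zeta\in\pi_1T(A,B')$. The first component of $\kappa(\zeta)$ is therefore $\pm x$.

Finally, $T(A,B')=\Map(S^{j-1},T(A))$, and evaluation at the base point is split by the constant maps. So $\pi_1T(A,B')$ is generated by $\pi_jT(A)$ and $\pi_1T(A)$, which $\kappa$ maps into the first and second summands respectively. Thus $x\in\kappa(\pi_jT(A))$.
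\end{proof}

To reach arbitrary targets, we show that the identity of $A$ factors stably through $A_2$.

\begin{lemma}\label{null}
Suppose that $H^j(A)=0$ for all $j\geq3$, and let $k\geq3$. Then every homomorphism $\alpha:I_k\to M_n(A)$ satisfies $\alpha\sim0$.
\end{lemma}

\begin{proof}
By the usual rotation homotopies, $\alpha$ is equivalent to a sum of amplifications of its restrictions to corners $C_0(\R^k)\otimes e_{11}$. So we may replace $I_k$ by $C_0(\R^k)$.

Put $J_j=\ker(A\to A_j)$, so that $J_{-1}=A$ and $J_{j-1}/J_j=I_j$. Suppose that $\alpha$ takes values in matrices over $J_{j-1}$. It suffices to find an equivalent homomorphism with values in matrices over $J_j$.

Let $c\in\K_k(I_j)$ be the class of the reduction of $\alpha$ modulo $J_j$. If $j<k$ or $c=0$, this reduction is null-homotopic after padding, by Theorem \ref{segal}. Lifting the homotopy by \ref{lift} gives what we want.

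Otherwise $j\geq k$, $j\equiv k\pmod2$, and $c\in C^j$. Since $c$ lifts to $\K_k(J_{j-1})$, it is a cocycle. Thus $c=\delta c'$ for some $c'\in C^{j-1}$. By Theorem \ref{segal}, each of $\pm c'$ is represented by a homomorphism from $C_0(\R^k)$ to matrices over $C_0(\R,I_{j-1})$. This is a loop of homomorphisms over $A_{j-1}$, based at $0$. Lift it to a path over $A$, from $0$ to some $\alpha'$.

Then $\alpha'\sim0$, and $\alpha'$ takes values in matrices over $J_{j-1}$. By the mapping cone description of the boundary map, its class in $\K_k(I_j)$ is $\pm\delta c'$. Choose the sign so that this class is $-c$. Replacing $\alpha$ by $\alpha\oplus\alpha'\sim\alpha$ returns us to the case $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the remarks after Lemma \ref{inverse}, it suffices to consider injectivity of $\kappa$; those remarks also give the last sentence of the theorem. Matrix algebras over NCCW complexes are NCCW complexes. So (a) says exactly that $\kappa$ is injective on $G(A,B)$ for all NCCW complexes $B$. Part (1) now follows from Lemmas \ref{chase}, \ref{suff} and \ref{nec}.

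Under the hypotheses of (2), the universal coefficient theorem gives $H^j(A)=0$ for all $j\geq3$. By Lemmas \ref{null} and \ref{compress}, the map $G(A_{k-1},A)\to G(A_k,A)$ is onto for every $k\geq3$. Hence, with $q:A\to A_2$ the quotient map, there is $s\in G(A_2,A)$ such that
$$[\id_A]=s\circ[q].$$
Let $B$ be any unital $\mathrm C^*$-algebra, and let $\xi\in G(A,B)$ have zero KK-class. Then $\xi\circ s\in G(A_2,B)$ has zero KK-class, so it is zero by Theorem \ref{two}. Therefore $\xi=\xi\circ s\circ[q]=0$.

If $A$ has dimension at most two, then (b) holds and $H_2(A)\subset C_2$ is free, so (2) applies.
\end{proof}

We finish with Property (H). Its proof needs only the inverse supplied by Lemma \ref{inverse}, and so it is not affected by the obstruction in Theorem \ref{main}.

\begin{definition}[\cite{D1}]
The algebra $A$ has \emph{Property (H)} when the following holds. For each finite $\mathcal F\subset A$ and each $\varepsilon>0$, one can find homomorphisms $\rho:A\to M_{r-1}(A)$ and $\mu:A\to M_r(A)$, the latter with finite dimensional range, such that $\|a\oplus\rho(a)-\mu(a)\|<\varepsilon$ for $a\in\mathcal F$.
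\end{definition}

\begin{proof}[Proof of Theorem \ref{H}]
By Lemma \ref{inverse}, there is a homomorphism $\rho_0:A\to M_{m-1}(A)$ such that $\id_A\oplus\rho_0$ is homotopic to a scalar homomorphism $\mu_0:A\to M_m(A)$. In particular, these two maps have the same KK-class. Given $\mathcal F$ and $\varepsilon$, Theorem \ref{DE} provides a scalar homomorphism $\eta$ and a unitary $u$ with
$$\|a\oplus\rho_0(a)\oplus\eta(a)-u^*(\mu_0(a)\oplus\eta(a))u\|<\varepsilon,\qquad a\in\mathcal F.$$
Take $\rho=\rho_0\oplus\eta$ and $\mu=u^*(\mu_0\oplus\eta)u$.
\end{proof}

\end{document}
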